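\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\title{A Short Proof of the Sharp Bound\\ for Edge Mappings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extremal questions about set mappings go back to Erd\H{o}s and Hajnal. In one graph version, $g_0(G)$ is the least $N$ such that, whenever $f$ sends each edge of $K_N$ to an edge disjoint from it, some copy of $G$ in $K_N$ contains no edge together with its image. Yang recently proved that $g_0(G)=O(n+m^{3/4})$ for graphs with $n$ vertices and $m$ edges, and that this order is optimal. We give a short, self-contained proof. We attach to $G$ one auxiliary star, which controls all vertices of small degree at once. A single expectation then replaces both the preparation of the host graph and the case analysis in the original proof.
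\end{abstract}

\section{Introduction}\label{sec:intro}

In 1958, Erd\H{o}s and Hajnal~\cite{EH} considered mappings $f:\binom{[N]}{k}\to\binom{[N]}{\ell}$ with $f(X)\cap X=\varnothing$ for all $X$. They asked how large a set $P$ can always be found such that $f(X)$ misses $P$ for every $k$-subset $X$ of $P$. Spencer~\cite{Spencer} found such a set of size $\Omega(N^{1/k})$. This order was shown to be correct by F\"uredi~\cite{Furedi} for $k=2$, and by Conlon, Fox and Sudakov~\cite{CFS} for $\ell\ge(k-1)!$.

Edge mappings of graphs were investigated by Alon and Caro~\cite{AC}, and recently by Caro, Patk\'os, Tuza and Vizer~\cite{CPTV}. Write $\calF_{N,0}$ for the set of all $f:E(K_N)\to E(K_N)$ such that $e$ and $f(e)$ are disjoint for every $e$. A subgraph of $K_N$ is \emph{$f$-free} if it never contains both $e$ and $f(e)$. For an $n$-vertex graph $G$, the parameter $g_0(G)$ is the least $N\ge\max\{n,4\}$ such that $K_N$ has an $f$-free copy of $G$ for each $f\in\calF_{N,0}$.

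It follows from~\cite{CFS} that $g_0(K_n)=\Theta(n^{3/2})$. For a graph with $m$ edges, Gishboliner, Jin and Sudakov~\cite{GJS} observed that the Lov\'asz local lemma gives $g_0(G)=O(n+\sqrt{\Delta(G)m})$. They predicted that the maximum degree could be replaced by the average degree.

\begin{conjecture}[\textbf{Gishboliner--Jin--Sudakov}~\cite{GJS}]\label{conj}
Every $n$-vertex, $m$-edge graph $G$ without isolated vertices satisfies $g_0(G)=O(n+m/\sqrt n)$.
\end{conjecture}

Yang~\cite{Yang} refuted this conjecture and proved that the correct general bound is $O(n+m^{3/4})$. The purpose of this paper is to give a simpler proof of that bound. We state it with the constants that our argument gives; the proof in~\cite{Yang} gives $\lceil4096(n+m^{3/4})\rceil$.

\begin{theorem}\label{thm:upper}
Every $n$-vertex, $m$-edge graph $G$ without isolated vertices satisfies
\[
g_0(G)\le 32n+77m^{3/4}.
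\]
\end{theorem}

For completeness we also prove Yang's matching lower bound. Here we claim no new idea: as in~\cite{Yang}, it comes from the grid construction of~\cite{CFS}.

\begin{theorem}\label{thm:lower}
If $n\ge2$ and $\lceil n/2\rceil\le m\le\binom n2$, then some $n$-vertex, $m$-edge graph $G_*$ without isolated vertices satisfies
\[
g_0(G_*)\ge\frac{n+m^{3/4}}{120}.
\]
\end{theorem}

Like Yang, we embed the set $A$ of vertices of large degree first and finish with the local lemma. Sudakov and Volec~\cite{SV} used this scheme earlier for properly colored and rainbow copies. The difficulty is to place $A$ so that the local lemma condition holds at every remaining vertex. In~\cite{Yang} this is done by constructing two subsets of $V(K_N)$ with five properties, using four random variables and two rounds of deletion. The condition is then checked in four cases, according to how two edges meet $A$.

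Our new step is to add a star whose leaves are the vertices of $A$ and some new vertices. Wherever $A$ is placed, the expected number of conflicts at any remaining vertex is at most that at the centre of the star. Thus only one quantity has to be made small, and it is small on average over the $f$-free embeddings of $G[A]$. No subsets of $V(K_N)$ are selected, and the only estimate involving $f$ is that two random pairs conflict with probability at most $4/N^2$.

Section~\ref{sec:aux} proves two known lemmas and recalls why Conjecture~\ref{conj} fails. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} from the first lemma alone, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower} from the second.

\section{Auxiliary Lemmas and Counterexamples}\label{sec:aux}

The first lemma is a form of the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}, together with the standard bound on conditional probabilities (see Haeupler, Saha and Srinivasan~\cite[Theorem~2.1]{HSS}). We prove it directly, by the counting argument of Rosenfeld~\cite{Rosenfeld} and Wanless and Wood~\cite{WW}.

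\begin{lemma}\label{lem:lll}
Let $(X_v)_{v\in U}$ be finitely many independent random variables. Let $\calB$ be a finite family of events, each $F\in\calB$ being determined by the variables indexed by a set $I_F\subseteq U$ with $1\le|I_F|\le4$. Call
\[
\sum_{F\in\calB:\ v\in I_F}\PP(F)
\]
the \emph{load} of $v$, and suppose that every load is at most $1/16$. Then the event $\calE$ that no member of $\calB$ occurs has positive probability. Moreover, $\PP(D\mid\calE)\le16\,\PP(D)$ for every event $D$ determined by at most four of the variables.
\end{lemma}

\begin{proof}[\bf Proof]
For $S\subseteq U$, let $\calE_S$ be the event that no $F\in\calB$ with $I_F\subseteq S$ occurs, and put $p(S)=\PP(\calE_S)$. We show by induction on $|S|$ that
\begin{equation}\label{eq:half}
p(S\setminus\{v\})\le2p(S)\qquad\text{for all }v\in S.
\end{equation}
If $\calE_{S\setminus\{v\}}$ occurs but $\calE_S$ does not, then some $F$ with $v\in I_F\subseteq S$ occurs together with the event $\calE_{S\setminus I_F}$, which is independent of $F$. At most three applications of the induction hypothesis give $p(S\setminus I_F)\le8p(S\setminus\{v\})$. Therefore
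\[
p(S\setminus\{v\})-p(S)\le\sum_{F:\ v\in I_F\subseteq S}\PP(F)\,p(S\setminus I_F)\le\frac{8}{16}\,p(S\setminus\{v\}),
\]
which proves~\eqref{eq:half}. Since $p(\varnothing)=1$, we get $\PP(\calE)=p(U)>0$. If $D$ is determined by the variables indexed by a set $I$ with $|I|\le4$, then~\eqref{eq:half} also gives
\[
\PP(D\cap\calE)\le\PP(D)\,p(U\setminus I)\le16\,\PP(D)\,p(U).\qedhere
\]
\end{proof}

The second lemma is needed only for lower bounds. The mapping in its proof is that of Conlon, Fox and Sudakov~\cite[Theorem~2.2(ii)]{CFS}.

\begin{lemma}\label{lem:clique}
If $G$ contains $K_s$, then $g_0(G)\ge(s/12)^{3/2}$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $N=g_0(G)$ and $q=\lceil N^{1/3}\rceil$, and regard $V(K_N)$ as a subset of $[q]^3$. Let $f$ send an edge $\{(x,y,z),(x',y',z')\}$ with $x<x'$, $y\ne y'$ and $z\ne z'$ to $\{(x',y,z),(x',y,z')\}$, provided that the latter two points are vertices of $K_N$. Send every other edge to any edge disjoint from it, which is possible as $N\ge4$. Then $f\in\calF_{N,0}$, so some set $P$ of $s$ vertices spans an $f$-free clique.

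Suppose that $s>3q^2$. As long as some axis-parallel line contains exactly one point of $P$, delete that point from $P$. Each of the $3q^2$ lines causes at most one deletion, so some points survive. Take a surviving point $(x,y,z)$ with $x$ minimal. Moving in the three axis directions in turn, we find surviving points $(x',y,z)$, $(x',y,z')$ and $(x',y',z')$ with $x'>x$, $z'\ne z$ and $y'\ne y$. These four points span an edge and its image, a contradiction. Hence $s\le3q^2\le12N^{2/3}$.
\end{proof}

As Yang observed, a clique inside a sparser graph now refutes Conjecture~\ref{conj}. For example, let $t\ge2$, take a path on $n=t^4$ vertices, and make $t^3$ of its vertices into a clique. This connected graph has $m\le t^6$ edges, so $n+m/\sqrt n\le2t^4$, while Lemma~\ref{lem:clique} gives $g_0=\Omega(t^{9/2})$.

\section{The Upper Bound}\label{sec:upper}

We prove a slightly more general statement. Taking $h=\Delta(G)$ in it recovers the bound $O(n+\sqrt{\Delta(G)m})$ of~\cite{GJS}.

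\begin{theorem}\label{thm:h}
Let $h$ be a positive integer, and let $G$ be an $n$-vertex, $m$-edge graph in which at most $h$ vertices have degree greater than $h$. If $N\ge\max\{32n,\,64\sqrt{hm}\}$, then $K_N$ has an $f$-free copy of $G$ for each $f\in\calF_{N,0}$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $A$ be the set of vertices of degree greater than $h$. Let $T$ be the star whose centre is a new vertex $c$ and whose leaves are the vertices of $A$ and $h$ further new vertices. Thus $T$ has at most $2h$ edges. Choose $\phi(v)\in V(K_N)$ uniformly and independently for all $v\in V(G)\cup V(T)$.

For disjoint edges $e,e'$ of $G\cup T$, let $D_{e,e'}=D_{e',e}$ be the event that they \emph{conflict}, meaning that $\phi(e)$ and $\phi(e')$ are edges of $K_N$ and $f$ sends one of them to the other. Given the edge $\phi(e)$, the probability that $\phi(e')=f(\phi(e))$ is $2/N^2$. By symmetry, $\PP(D_{e,e'})\le4/N^2$. For an edge $e$ of $G\cup T$, let $Z_e$ count the edges of $G$ that are disjoint from $e$ and conflict with it. Then
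\begin{equation}\label{eq:mean}
\EE Z_e\le\frac{4m}{N^2}\le\frac1{1024h}.
\end{equation}

The \emph{bad events} are the collisions $\phi(u)=\phi(v)$ for distinct $u,v\in V(G)$, with support $\{u,v\}$, and the events $D_{e,e'}$ for disjoint $e,e'\in E(G)$, with support $e\cup e'$. If none occurs, then $\phi(G)$ is a copy of $G$, and it is $f$-free because $f$ sends each edge to a disjoint edge. We avoid the bad events in two steps.

\medskip\noindent\textbf{Step 1. Embedding $A$.}
Let $\calE$ be the event that no bad event with support inside $A$ occurs. Each vertex of $A$ lies in at most $h$ edges of $G[A]$, so by~\eqref{eq:mean} its load from these bad events is at most $n/N+1/1024<1/16$. All other vertices have load zero. Lemma~\ref{lem:lll} shows that $\PP(\calE)>0$ and that $\PP(D_{e,e'}\mid\calE)\le16\,\PP(D_{e,e'})$ for all disjoint edges $e,e'$ of $G\cup T$. Hence
\[
\sum_{e\in E(T)}\EE[Z_e\mid\calE]\le2h\cdot\frac{16}{1024h}=\frac1{32}.
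\]
The event $\calE$ depends only on $\phi|_A$. By averaging, there is a value $\psi$ of $\phi|_A$ for which $\calE$ holds and
\begin{equation}\label{eq:star}
\sum_{e\in E(T)}\EE_\psi Z_e\le\frac1{32}.
\end{equation}
Here and below, the subscript $\psi$ denotes conditioning on $\phi|_A=\psi$.

\medskip\noindent\textbf{Step 2. Embedding the other vertices.}
Under $\PP_\psi$, the variables $\phi(v)$ with $v\notin A$ are still uniform and independent. Each remaining bad event is determined by those in its support, of which there are between one and four.

Fix $v\in V(G)\setminus A$. Since $d_G(v)\le h$, we can assign distinct edges $\hat e$ of $T$ to the edges $e$ of $G$ at $v$ so that $\hat e\cap V(G)=e\cap A$: an edge $va$ with $a\in A$ receives $ca$, and the other edges receive edges from $c$ to new leaves. If $e'\in E(G)$ is disjoint from $e$, then it is also disjoint from $\hat e$. Under $\PP_\psi$, the images $\phi(e)$ and $\phi(\hat e)$ have the same distribution, and each is independent of $\phi(e')$. Thus $\PP_\psi(D_{e,e'})=\PP_\psi(D_{\hat e,e'})$, and summing over $e'$ gives $\EE_\psi Z_e\le\EE_\psi Z_{\hat e}$. Each collision involving $v$ has probability $1/N$, so by~\eqref{eq:star} the load of $v$ is at most
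\[
\frac nN+\sum_{e\in E(G):\ v\in e}\EE_\psi Z_e\le\frac1{32}+\sum_{e\in E(T)}\EE_\psi Z_e\le\frac1{16}.
\]
By Lemma~\ref{lem:lll}, some extension of $\psi$ avoids all the remaining bad events as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Put $h=\lfloor\sqrt{2m}\rfloor$. The degrees of $G$ sum to $2m<(h+1)^2$, so at most $h$ of them exceed $h$. By Theorem~\ref{thm:h},
\[
g_0(G)\le\max\bigl\{32n,\lceil64\sqrt{hm}\,\rceil\bigr\}\le32n+64\cdot2^{1/4}m^{3/4}\le32n+77m^{3/4}.\qedhere
\]
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Following~\cite{Yang}, we use the trivial bound $g_0(G_*)\ge n$ when there are few edges, and include a large clique otherwise.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
If $m<2n$, cover the $n$ vertices by $\lceil n/2\rceil$ edges and add further edges until there are $m$. The resulting graph has $g_0(G_*)\ge n\ge(n+m^{3/4})/3$.

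If $m\ge2n$, put $s=\lfloor\sqrt m\rfloor$, so that $\sqrt m/2\le s\le n$. Take a path on $n$ vertices and make $s$ of its vertices into a clique. This uses at most $n+m/2\le m$ edges, and we form $G_*$ by adding further edges until there are $m$. Lemma~\ref{lem:clique} gives
\[
g_0(G_*)\ge\left(\frac{\sqrt m}{24}\right)^{3/2}\ge\frac{m^{3/4}}{118}.
\]
Since also $g_0(G_*)\ge n$, we have $n+m^{3/4}\le120\,g_0(G_*)$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give Yang's result in full.

\begin{corollary}[\textbf{Yang}~\cite{Yang}]
For $n\ge2$ and $\lceil n/2\rceil\le m\le\binom n2$, the maximum of $g_0(G)$ over all $n$-vertex, $m$-edge graphs without isolated vertices is $\Theta(n+m^{3/4})$.
\end{corollary}

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by Claude, an AI system.

\end{document}
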